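\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On counting subsets with few colors and\\ the clique number of random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conlon, Fox, Pham and Yepremyan that a properly edge-colored complete graph on $N$ vertices has at most $N^{C(K+\ln n)}(CK)^n$ subsets of order $n$ spanning at most $Kn$ colors. The original proof rests on a delicate analysis of a random growth process. Ours uses only a greedy covering step and one double count, and it gives the explicit bound $N^{7K+8\ln n}(600K)^n$. We also give a short deduction of their theorem that, with high probability, the largest clique in a random Cayley graph on any group of order $N$ has $O(\log N\log\log N)$ vertices.
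\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $T\subseteq G\setminus\{1\}$ be closed under taking inverses. The \emph{Cayley graph} generated by $T$ has the elements of $G$ as its vertices, with $x$ adjacent to $y$ when $xy^{-1}\in T$. Placing each class $\{g,g^{-1}\}$ in $T$ independently with probability $p$ produces the \emph{random Cayley graph} $G_p$.

How large a clique should one expect in $G_{1/2}$ when $G$ has order $N$? Alon~\cite{A95} proved an upper bound of $O(\log^2N)$ for every group. Green~\cite{G05}, working with the closely related Cayley sum graphs, found that the answer is $\Theta(\log N)$ for cyclic groups and $\Theta(\log N\log\log N)$ for $\mathbb{F}_2^d$, and Green and Morris~\cite{GM16} obtained the asymptotic answer for groups of prime order. Conlon, Fox, Pham and Yepremyan~\cite{CFPY} then showed that, up to a constant factor, no group is worse than $\mathbb{F}_2^d$.

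The central result of~\cite{CFPY} is a counting theorem for edge-colored complete graphs. The purpose of this paper is to give a much simpler proof of that theorem at its full strength, and with it of the bound on the clique number. Our arguments are self-contained.

\subsection{Cliques and counting}

The four theorems below are Theorems 1.1--1.4 of~\cite{CFPY}, except that we give explicit constants in the two counting results. We begin with the statements for groups.

\begin{thm}\label{thm:cayley}
For each $0<p<1$, there is $C=C(p)$ such that if $G$ is a group of order $N$, then with high probability every clique in $G_p$ has at most $C\log N\log\log N$ vertices.
\end{thm}

The probability that a set $A$ is a clique in $G_p$ is governed by the size of $AA^{-1}=\{ab^{-1}:a,b\in A\}$. One is therefore led to count the sets for which $AA^{-1}$ is small.

\begin{thm}\label{thm:group}
A group of order $N$ has at most $N^{28K+8\ln n}(2400K)^n$ subsets $A$ with $|A|=n$ and $|AA^{-1}|\le Kn$.
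\end{thm}

Examples in~\cite{CFPY} show that, in this generality, only the constants can be improved. Theorem~\ref{thm:group} is also a key input for the progress made in~\cite{CFPY} and by Schildkraut~\cite{Sch} on Alon's conjecture that every finite group has a Ramsey Cayley graph. For sharper counts in the integers, see Campos, Dahia and Marciano~\cite{CDM}, and for independent sets in sparse random Cayley graphs on abelian groups, see Alon and Pham~\cite{AP}.

\subsubsection*{From groups to edge-colorings}

An insight of~\cite{CFPY} is that both theorems are really statements about colorings. An edge-coloring $c$ of $K_N$ is \emph{$\Delta$-bounded} if no vertex meets more than $\Delta$ edges of one color, and \emph{proper} if it is $1$-bounded. The \emph{random entangled graph} $G_c(p)$ is obtained by keeping each color class independently with probability $p$. On a group $G$, the coloring
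\begin{equation}\label{eq:groupcolor}
c(x,y)=\{xy^{-1},yx^{-1}\}
\end{equation}
is $2$-bounded, since the neighbors of $x$ in color $\{g,g^{-1}\}$ are $gx$ and $g^{-1}x$, and it has $G_c(p)=G_p$. Theorem~\ref{thm:cayley} is thus a special case of the next result.

\begin{thm}\label{thm:entangled}
For each $0<p<1$ and each positive integer $\Delta$, there is $C=C(p,\Delta)$ such that if $c$ is a $\Delta$-bounded edge-coloring of $K_N$, then with high probability every clique in $G_c(p)$ has at most $C\log N\log\log N$ vertices.
\end{thm}

Say that a set of vertices \emph{spans} a color if it contains an edge of that color. All of the results above follow from the main counting theorem.

\begin{thm}\label{thm:count}
Let $n\ge2$ and $K>0$. In every proper edge-coloring of $K_N$, at most
\[
N^{7K+8\ln n}(600K)^n
\]
sets of $n$ vertices span $Kn$ or fewer colors.
\end{thm}

\subsection{The method and earlier work}

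To our knowledge, the only previous proof of Theorem~\ref{thm:count} is that in~\cite[Section 3]{CFPY}. (The easier argument in~\cite[Section 2]{CFPY} suffices for Theorem~\ref{thm:entangled}, but has $K\ln n$ in place of $K+\ln n$ in the exponent.) That proof describes a set $A$ by a tree which uses few colors. The obstacle is that a typical color may meet only about a $1/K$ fraction of $A$, so it does little to join small components. To overcome this, the authors first expose $O(K)$ random colors and show, by a multiscale analysis, that most vertices then lie in components incident with a constant fraction of all colors. This is the hardest part of their proof. Another $O(\log n)$ colors merge these components into a tree on a quarter of $A$, and a separate argument recovers the remaining vertices.

We pay for vertices instead of colors. If $x$ and $s$ are known vertices and
\[
c(x,y)=c(s,y'),
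\]
then, the coloring being proper, each of $y$ and $y'$ determines the other. We build a forest on $A$ from such pairs $\{y,y'\}$. A greedy choice gives a set of $O(K)$ candidates for $s$ such that, for every $y$, the equation has a solution for at least half of all $x\in A$. A single new vertex $x$ therefore acts on a constant fraction of the components, however small they are, and the random phase is not needed. Nor do we need a large tree, or a way to recover the vertices outside it. We stop once there are $O(K)$ components and name one vertex in each.

Several ingredients come from earlier work. From~\cite{CFPY} we take the plan of following $O(K)$ initial choices by $O(\log n)$ rounds of merging, as in Bor\r{u}vka's spanning tree algorithm, together with the observation that geometric decay makes the rounds cheap to record. Lemma~\ref{lem:cover} is a colored form of Ruzsa's covering argument~\cite{R99}, in the variant of Green and Ruzsa~\cite{GR} (see also Sanders~\cite{San}), and similar selection rules occur in~\cite{CFPY}. Recovering a set from a few of its elements through additive quadruples is the basis of Green's count~\cite{G05}, while the corresponding notion for proper colorings appears in work of Gowers and Janzer~\cite{GJ}. What is new here is the use of the covering set to drive the merging, through the double count in Lemma~\ref{lem:merge}.

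\paragraph{Organization of the paper.} Section~\ref{sec:count} contains the proof of Theorem~\ref{thm:count}. The other three theorems are deduced in Section~\ref{sec:clique}, and we close with two brief remarks.

\section{Counting subsets through spanning forests}\label{sec:count}

Throughout this section, $c$ is a proper edge-coloring of $K_N$ and $A$ is a set of $n\ge2$ vertices spanning at most $Kn$ colors. Since $A$ spans at least $n-1$ colors, we have $K\ge1/2$. Whenever we write $c(x,y)$, it is understood that $x\ne y$.

\subsection{Building the forest}

For $S\subseteq A$, let $Z(S)=\{c(s,a):s\in S,\ a\in A\}$, so that $|Z(S)|\le Kn$. We first find a small set $S$ for which $Z(S)$ contains at least half of the colors at every vertex of $A$.

\begin{lem}\label{lem:cover}
There is a set $S\subseteq A$ with $|S|\le3K$ such that, for every $y\in A$, at least $n/2$ vertices $x\in A$ satisfy $c(x,y)\in Z(S)$.
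\end{lem}

\begin{proof}
Start with $S=\emptyset$ and, as long as the conclusion fails for some $y$, add that $y$ to $S$. The $n-1$ edges from $y$ to the rest of $A$ have distinct colors, at most $\lceil n/2\rceil-1$ of which were already in $Z(S)$. Each step therefore increases $|Z(S)|$ by at least $\lfloor n/2\rfloor\ge n/3$, so there are at most $3K$ steps.
\end{proof}

Fix such a set $S$. For $x\in A$, call a pair $\{u,v\}$ of distinct vertices of $A$ an \emph{$x$-link} if, for some $s\in S$,
\begin{equation}\label{eq:link}
c(x,u)=c(s,v)\qquad\text{or}\qquad c(x,v)=c(s,u).
\end{equation}
The following lemma is the key step.

\begin{lem}\label{lem:merge}
For every partition of $A$ into $m\ge4K$ nonempty parts, there is a vertex $x\in A$ such that at least $m/4$ of the parts are joined to another part by an $x$-link.
\end{lem}

\begin{proof}
Let the parts be $P_1,\dots,P_m$ and pick $y_i\in P_i$ for each $i$. For each color $z\in Z(S)$, pick a vertex $\pi(z)\in A$ such that $z=c(s,\pi(z))$ for some $s\in S$.

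By Lemma~\ref{lem:cover}, there are at least $mn/2$ pairs $(i,x)\in[m]\times A$ for which the color $z=c(x,y_i)$ lies in $Z(S)$. Call such a pair \emph{bad} if $\pi(z)\in P_i$ and \emph{good} otherwise. A bad pair is determined by its color $z$, because $P_i$ is the part containing $\pi(z)$ and $x$ is then the unique neighbor of $y_i$ in color $z$. Hence at most $Kn\le mn/4$ pairs are bad, and at least $mn/4$ are good. Some $x\in A$ therefore lies in at least $m/4$ good pairs $(i,x)$. For each of these, $\{y_i,\pi(c(x,y_i))\}$ is an $x$-link from $P_i$ to another part.
\end{proof}

Iterating this lemma gives the forest that we will use to describe $A$.

\begin{lem}\label{lem:forest}
There are vertices $x_1,\dots,x_t\in A$ with $t\le8\ln n$, a forest $F$ with vertex set $A$ and at most $4K$ components, and a labeling $\ell:E(F)\to[t]$ such that each edge $f$ of $F$ is an $x_{\ell(f)}$-link and $\sum_f\ell(f)\le8n$.
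\end{lem}

\begin{proof}
We start from the edgeless forest on $A$ and proceed in rounds, writing $m_j$ for the number of components after round $j$, so that $m_0=n$. If $m_{j-1}\le4K$, we stop. Otherwise, in round $j$, we apply Lemma~\ref{lem:merge} to the partition into components to obtain a vertex $x_j$. Then, as long as some $x_j$-link joins two different components of the current forest, we add one such link and give it the label $j$.

At least $m_{j-1}/4$ of the old components are merged with another in this round, so the number of components drops by at least $m_{j-1}/8$. Thus $1\le m_j\le(7/8)^jn\le e^{-j/8}n$, and the process stops after $t\le8\ln n$ rounds. Exactly $m_j-m_t$ edges have label greater than $j$, so
\[
\sum_f\ell(f)=\sum_{j=0}^{t-1}(m_j-m_t)\le\sum_{j\ge0}(7/8)^jn=8n.\qedhere
\]
\end{proof}

\subsection{The encoding}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
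Given $A$, take $S$, $x_1,\dots,x_t$, $F$ and $\ell$ as above. Choose a root in each component of $F$ and list the vertices of $A$ as $v_1,\dots,v_n$ in depth-first order, one component after another. We record the following data.
\begin{enumerate}
\item The elements of $S$, the sequence $x_1,\dots,x_t$ and the sequence of roots, as three lists of vertices of $K_N$, padded arbitrarily to lengths $\lfloor3K\rfloor$, $\lfloor8\ln n\rfloor$ and $\lfloor4K\rfloor$. There are at most $N^{7K+8\ln n}$ possibilities.
\item The shape of $F$, that is, the indices of the roots and the index of the parent of every other vertex. This can be read from the string of $2n$ brackets obtained by opening a bracket when the search first reaches a vertex and closing one when it finishes with that vertex. There are at most $4^n$ possibilities.
\item For each $i$, the label of the edge from $v_i$ to its parent, or $0$ if $v_i$ is a root. These are $n$ nonnegative integers with sum at most $8n$, so there are at most $\binom{9n}{n}\le(9e)^n$ possibilities.
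\item For each non-root $v=v_i$, with parent $u$ and $x=x_{\ell(\{u,v\})}$, the position in the first list of a vertex $s$ satisfying~\eqref{eq:link}, and which of the two equations it satisfies. As $6K\ge1$, there are at most $(6K)^n$ possibilities.
\end{enumerate}

These data determine $v_1,\dots,v_n$ in turn. Indeed, the roots are listed. If $v=v_i$ is not a root, then its parent $u$ has already been determined, and we know $x$, $s$ and which equation in~\eqref{eq:link} to use. In the first case, $v$ is the unique vertex of $K_N$ joined to $s$ in color $c(x,u)$. In the second, it is the unique vertex joined to $x$ in color $c(s,u)$. The number of sets $A$ is therefore at most
\[
N^{7K+8\ln n}(4\cdot9e\cdot6K)^n\le N^{7K+8\ln n}(600K)^n.\qedhere
\]
\end{proof}

\section{Groups and random entangled graphs}\label{sec:clique}

As in~\cite{CFPY}, we treat a $\Delta$-bounded coloring $c$ by refining it. Each edge meets at most $2\Delta-2$ other edges of its own color, so every color class can be split greedily into at most $2\Delta$ matchings. Giving each matching its own color, we obtain a proper coloring $c'$ such that a set spanning $r$ colors of $c$ spans at most $2\Delta r$ colors of $c'$.

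\begin{proof}[Proof of Theorem~\ref{thm:group}]
We may assume that $K\ge1$, since $|AA^{-1}|\ge|A|$, and the case $n=1$ is then trivial. A set $A$ with $|AA^{-1}|\le Kn$ spans at most $Kn$ colors of the $2$-bounded coloring~\eqref{eq:groupcolor}, and so at most $4Kn$ colors of its refinement. For $n\ge 2$, the result follows from Theorem~\ref{thm:count} with $4K$ in place of $K$.
\end{proof}

To bound the clique number, we follow the strategy of~\cite{CFPY}, which is to take a union bound only over sets that span many colors. For this, we need every large set to contain one. The random sampling used there can be replaced by another greedy choice.

\begin{lem}\label{lem:rich}
Let $L$ and $n$ be positive integers with $n>4L$. In a properly edge-colored complete graph, every set $U$ of $3Ln$ vertices has a subset of order $n$ spanning at least $Ln$ colors.
\end{lem}

\begin{proof}
Suppose not. Then any $B\subseteq U$ of order $b<n$ spans fewer than $Ln$ colors, so at most $bLn$ edges between $B$ and $U\setminus B$ have a color spanned by $B$. Since $|U\setminus B|\ge2Ln$, some vertex of $U\setminus B$ meets at most $b/2$ of these edges, and adding it to $B$ introduces at least $b/2$ new colors. Starting from a single vertex and repeating this step, we reach a set of order $n$ spanning at least $\sum_{b=1}^{n-1}b/2=n(n-1)/4\ge Ln$ colors, a contradiction.
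\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cayley} and~\ref{thm:entangled}]
It suffices to prove Theorem~\ref{thm:entangled}. We count colors with respect to the proper refinement $c'$ of $c$. A set spanning $r$ colors is then a clique in $G_c(p)$ with probability at most $p^{r/(2\Delta)}=e^{-\gamma r}$, where $\gamma=\ln(1/p)/(2\Delta)$. Choose a positive integer $L=L(\gamma)$ such that $600K\le e^{\gamma K/4}$ for all $K\ge L$, and let
\[
n=\lceil100\gamma^{-1}\ln N\ln\ln N\rceil.
\]
Since $\ln n=(1+o(1))\ln\ln N$, for large $N$ we have $15\ln n\ln N\le\gamma n/4$ and $n>4L$.

Let $r\ge Ln$ and put $K=r/n$. By Theorem~\ref{thm:count}, the number of sets of order $n$ spanning exactly $r$ colors is at most
\[
N^{15K\ln n}(600K)^n\le e^{\gamma Kn/4}e^{\gamma Kn/4}=e^{\gamma r/2}.
\]
Hence the probability that some clique of order $n$ spans at least $Ln$ colors is at most $\sum_{r\ge Ln}e^{-\gamma r/2}=o(1)$. By Lemma~\ref{lem:rich}, with high probability $G_c(p)$ has no clique of order $3Ln=O_{p,\Delta}(\log N\log\log N)$.
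\end{proof}

\section{Concluding remarks}

\noindent{\bf Freiman homomorphisms.} Let $A$ be a set of $n\ge2$ elements of an abelian group with $|A+A|\le Kn$. For the proper coloring $c(x,y)=x+y$, the equations~\eqref{eq:link} read $x+u=s+v$ and $x+v=s+u$, and such relations are preserved by Freiman homomorphisms. Lemmas~\ref{lem:cover} and~\ref{lem:forest} therefore give a set of at most $7K+8\ln n$ elements of $A$, consisting of $S$, the $x_j$ and the roots of $F$, whose images determine every Freiman homomorphism on $A$.

\vspace{3mm}

\noindent{\bf The coefficient of $K$.} We have chosen our constants for convenience. When $K=(n-1)/2$, all $\binom{N}{n}$ sets of order $n$ span at most $Kn$ colors. Fixing a large $n$ and letting $N\to\infty$ shows that the coefficient $7$ in Theorem~\ref{thm:count} cannot be lowered below $2$. It would be interesting to know whether an argument as short as ours gives the exponent $(2+\varepsilon)K+O_\varepsilon(\ln n)$, with $600$ replaced by a constant depending on $\varepsilon$.

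\end{document}
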